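# The Penrose transform on Hermitian twistor spaces: all degrees, all integrable bases, and a closed inversion formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue identified the cohomology in degree $k(n-k)$ of the $k$-th twistor space of a conformally Bochner–Kähler manifold with the solutions of a field equation, and gave a formula for the inverse. We extend the isomorphism to every degree and to every almost Hermitian manifold with integrable twistor space. For all conformally Bochner–Kähler metrics we give a closed formula for an inverse chain map in every degree. We also complete the classification of the base manifolds. There is exactly one new local model, $S^6\times \mathbb H^2$.

## 1. Introduction

Let $(M,g,J)$ be a connected almost Hermitian manifold of real dimension $2n\ge 6$. Put $T=T^{1,0}M$ and $K=\det T^*$. Fix $0<k<n$, and put $m=n-k$ and $N=km$. Let $\pi:Z=\mathrm{Gr}_k(T)\to M$ have tautological bundle $S$, and put $H=\det S^*$.

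A $k$-plane $S$ determines the orthogonal complex structure with $(0,1)$-space $S\oplus\overline{S^\perp}$. This embeds $Z$ in the Riemannian twistor space of $M$. We call $M$ *$k$-admissible* if $Z$ is an almost complex submanifold whose induced structure is integrable. This is Inoue's hypothesis, and it is conformally invariant.

### 1.1 Previous results

**Integrability.** Call $(n,k)$ *exceptional* if it is $(3,1)$, $(3,2)$ or $(4,2)$. If $(n,k)$ is not exceptional, or if $J$ is integrable, then $M$ is $k$-admissible exactly when it is conformally Bochner–Kähler, that is, locally conformal to a Bochner–Kähler manifold ([OR], [I, Thm 1.4]). Butruille [Bu] settled the case $n=3$.

For $(n,k)=(4,2)$, Inoue left open whether non-integrable examples exist, and he expected his transform to extend to such examples. A related question is whether the Lee form is always closed in the Gray–Hervella class $\mathcal W_1\oplus\mathcal W_4$. This is known in real dimension 6 [Bu, CI] and is left open in higher dimensions in [Bu, MC].

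**The transform.** For conformally Bochner–Kähler $M$ and $h\ge0$, Inoue [I, Thms 3.2, 4.7] identifies $H^N(Z,\mathcal O(H^{-n-h}\otimes\pi^*V))$ with the solutions of a field equation, and gives an explicit inverse.

His proof of surjectivity uses [I, Lemma 4.1], which says that a Bochner–Kähler metric has parallel Ricci tensor. This holds only for the locally symmetric ones. Bryant [Br] showed that the local moduli space has dimension $n+1$ and contains complete non-homogeneous metrics. (I refer to the arXiv version of [I] and have not seen the journal version.)

**Higher degrees.** Eastwood treats all degrees for $M=\mathbb{CP}^n$, $k=1$ in [E1]. In [E2] he gives a spectral sequence for any fibration with compact complex fibres. Čap and Salač [ČS] construct BGG-type complexes on Bochner–Kähler manifolds by other means. I know of no closed formula for the inverse in degrees above $N$ on these twistor spaces, even for $M=\mathbb C^n$.

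### 1.2 Results

**Theorem A.** *$M$ is $k$-admissible if and only if one of the following holds.*

1. *$M$ is conformally Bochner–Kähler.*
2. *$n=3$, and after a global conformal change $M$ is locally isomorphic to the nearly Kähler $S^6$.*
3. *$(n,k)=(4,2)$, and after a global conformal change $M$ is locally isomorphic to $S^6\times\mathbb H^2$, the product of the unit nearly Kähler sphere and the real hyperbolic plane of curvature $-1$.*

Along the way, Proposition 2.1 answers the question about the Lee form in all dimensions.

From now on we use the local Kähler metrics in case 1 and the nearly Kähler metric in cases 2 and 3. Let $\nabla$ be the canonical Hermitian connection of this metric. It is globally defined.

Fix $h\ge0$. As in [I], let $V$ be a bundle with connection such that the product connection makes $W=H^{-n-h}\otimes\pi^*V$ holomorphic. Put $U=K^{-k}\otimes V$. For $0\le p\le k$ and $0\le q\le m$ put
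$$\lambda(p,q)=(h^{k-p},(h-1)^p,1^q,0^{m-q}),\qquad C^{p,q}=\mathbb S_{\lambda(p,q)}T\otimes U .$$
Here $\mathbb S_\lambda$ is the Schur functor, taken to be zero unless $\lambda$ is non-increasing. Set
$$C^t=\bigoplus_{p+q=t}C^{p,q}\quad(h\ge1),\qquad\quad C^0=C^1=U,\ \ C^t=0\text{ otherwise}\quad (h=0).$$
In case 1 the Kähler metrics are defined only up to constants. So $C^{p,q}$ is tacitly twisted by the $q$-th power of the flat line bundle they span, and $C^1$, for $h=0$, by its first power.

**Theorem B.** *Let $M$ be any $k$-admissible manifold. There is an elliptic complex $(C^\bullet,D)$, described in §4, with the following properties.*

*(a) There are chain maps*
$$\mathcal P:\Omega^{0,N+\bullet}(Z,W)\to\Gamma(C^\bullet),\qquad \mathcal Q:\Gamma(C^\bullet)\to\Omega^{0,N+\bullet}(Z,W),$$
*such that $\mathcal{PQ}=1$ and $\mathcal{QP}$ is chain homotopic to $1$.*

*(b) The complex is a fine resolution of the sheaf $\mathcal S=\ker(D|_{C^0})$. Consequently*
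$$H^{N+t}(Z,\mathcal O(W))\cong H^t(\Gamma(C^\bullet),D)\cong H^t(M,\mathcal S)\qquad\text{for every }t\in\mathbb Z.$$

*(c) In case 1, $\mathcal S$ is the solution sheaf of Inoue's field equation, and for $t=0$ the map $\mathcal P$ induces his transform.*

The inversion formula needs some notation. Indices range as $1\le a,b,c,e\le n$, $\ 1\le i,j,l\le k$ and $k<\alpha,\beta\le n$. Repeated indices are summed.

We work on the bundle $P$ of unitary frames $(e_a)$, which maps to $Z$ by $S=\operatorname{span}(e_i)$. Let $X_a,\bar X_a$ be the horizontal lifts of $e_a,\bar e_a$, acting on $U$-valued functions by covariant differentiation. The $(0,1)$-forms on $Z$ are generated by horizontal forms $\xi^i,\eta^\alpha$, dual to $X_i,\bar X_\alpha$, and vertical forms $\theta^{i\alpha}$, normalised in §3. Put $\iota_{i\alpha}=\partial/\partial\theta^{i\alpha}$, and let $\Theta$ be the product of all the $\theta^{i\alpha}$.

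A section of $C^{p,q}$ is represented by its component in the summand $\Lambda^pS^*\otimes(\det S)^h\otimes\Lambda^qS^\perp\otimes U$. This is a $U$-valued function $\phi$ on $P$, of degree $p$ in $\xi$ and degree $q$ in $\eta$.

The curvature $R_{a\bar bc\bar e}=g(R(e_a,\bar e_b)e_c,\bar e_e)$ of a Bochner–Kähler metric is $R=-\rho^\sharp$ for a Hermitian form $\rho$, where
$$\rho^\sharp_{a\bar bc\bar e}=\rho_{a\bar b}\delta_{ce}+\rho_{c\bar e}\delta_{ab}+\rho_{a\bar e}\delta_{cb}+\rho_{c\bar b}\delta_{ae}.$$
Define
$$u_\alpha=\xi^i\iota_{i\alpha},\qquad v_j=\iota_{j\alpha}\eta^\alpha,\qquad \kappa=\xi^i\iota_{i\alpha}\eta^\alpha,$$
$$A=u_\alpha X_\alpha,\qquad B=v_j\bar X_j,\qquad \Gamma=\rho_{\alpha\bar j}u_\alpha v_j,\qquad \hat B=B+\Gamma,$$
$$Y=X_\alpha\partial_{\eta^\alpha},\qquad Y'=\bar X_j\partial_{\xi^j},\qquad \Gamma_1=\rho_{\alpha\bar j}u_\alpha\partial_{\xi^j},$$
$$f_\nu(x)=\sum_{r\ge0}\frac{x^r}{r!\,\nu(\nu+1)\cdots(\nu+r-1)}.$$

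**Theorem C.** *Let $M$ be any conformally Bochner–Kähler manifold. For a section $\phi$ of $C^{p,q}$ put $\mu=m+h+p$ and $\nu=k+h+q$. Then*
$$
\begin{aligned}
\mathcal Q\phi=\Big\{&f_\nu(\hat B)f_\mu(A)\phi+\kappa\,f'_\nu(\hat B)f'_\mu(A)\,\Gamma_1\phi\\
&+\frac{\kappa}{h+p+q-1}\Big(f_\nu(\hat B)f'_\mu(A)\,Y\phi+f'_\nu(\hat B)f_\mu(A)\,Y'\phi\Big)\Big\}\,\Theta .
\end{aligned}\tag{1.1}
$$
*If $p=q=0$, the terms containing $\kappa$ are omitted. If $h=0$ and $\phi$ is a section of $C^1$, then*
$$\mathcal Q\phi=\kappa\, f_{k+1}(\hat B)f_{m+1}(A)\phi\,\Theta.\tag{1.2}$$
*All the series terminate.*

For $p=q=0$ this is Inoue's formula, with $A,B,\Gamma$ equal to his $D_\alpha,D_\beta,D_\gamma$. It is proved here without assuming parallel Ricci curvature. In cases 2 and 3, $\mathcal Q$ is the finite sum (4.1), which I do not put in closed form.

The homological argument for Theorem B(a) is standard. It combines Woodhouse's fibrewise harmonic gauge [W] with the homotopy of Calderbank and Diemer [CD]. The main new work is Theorem A for $n=4$ and the summation in Theorem C.

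## 2. Proof of Theorem A

We use the following known fact ([I, proof of Thm 1.4], [Bu, §3]). For exceptional $(n,k)$, $Z$ is an almost complex submanifold of the Riemannian twistor space if and only if $M$ is of class $\mathcal W_1\oplus\mathcal W_4$.

**Proposition 2.1.** *A connected manifold of class $\mathcal W_1\oplus\mathcal W_4$ and real dimension $2n\ge6$ is either locally conformally Kähler, or globally conformal to a non-Kähler nearly Kähler manifold. In particular its Lee form is closed.*

*Proof.* Absorbing the $\mathcal W_4$ component gives a Weyl connection $\nabla^W$ with $\nabla^Wg=-2\vartheta\otimes g$ and $(\nabla^W_xJ)x=0$ (see [GN]). The connection $\nabla=\nabla^W-\frac12J\nabla^WJ$ preserves $J$ and the conformal class. Its torsion is a real 3-form of type $(3,0)+(0,3)$. So in a unitary coframe
$$d\omega^a=-\gamma^a_b\wedge\omega^b+\tau^a,\qquad \tau^a=\tfrac12\bar\psi_{abc}\,\bar\omega^b\wedge\bar\omega^c,\qquad \bar\gamma^a_b=-\gamma^b_a+2\vartheta\,\delta_{ab},$$
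with $\psi$ totally skew. Let $R=d\gamma+\gamma\wedge\gamma$ and $\sigma=(2d\vartheta)^{2,0}$. The first Bianchi identity and its conjugate read
$$R^a_b\wedge\omega^b=\tfrac12\nabla\bar\psi_{abc}\wedge\bar\omega^b\wedge\bar\omega^c+\bar\psi_{abc}\,\bar\tau^b\wedge\bar\omega^c,\tag{2.1}$$
$$(2d\vartheta\,\delta_{ab}-R^b_a)\wedge\bar\omega^b=\tfrac12\nabla\psi_{abc}\wedge\omega^b\wedge\omega^c+\psi_{abc}\,\tau^b\wedge\omega^c.\tag{2.2}$$
Here $\nabla\psi_{abc}=d\psi_{abc}+2\vartheta\psi_{abc}-\gamma^e_a\psi_{ebc}-\gamma^e_b\psi_{aec}-\gamma^e_c\psi_{abe}$.

The $(3,0)$ part of (2.2) says that the cyclic sum of $\nabla_e\psi_{abc}$ over $e,b,c$ vanishes. The expression $\nabla_a\psi_{ebc}$ minus this cyclic sum is skew in all four indices. Hence $\nabla_a\psi_{ebc}$ is totally skew. The cyclic sum then equals $3\nabla_e\psi_{abc}$, so $\nabla_e\psi=0$.

The $(2,1)$ part of (2.2) is
$$\nabla_{\bar e}\psi_{abc}=\sigma_{bc}\delta_{ae}-R^e_a(e_b,e_c).$$
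By the $(3,0)$ part of (2.1), the cyclic sum of the last term over $a,b,c$ vanishes. Therefore
$$\nabla\psi_{abc}=\tfrac13(\sigma_{bc}\bar\omega^a+\sigma_{ca}\bar\omega^b+\sigma_{ab}\bar\omega^c),\tag{2.3}$$
$$R(x,y)z=\tfrac23\sigma(x,y)z-\tfrac13\big(\sigma(y,z)x+\sigma(z,x)y\big)\qquad(x,y,z\in T).\tag{2.4}$$

Take the covariant exterior derivative of (2.3). Evaluate the resulting 2-forms on $x,y\in T$, and contract the indices $a,b,c$ with $x,y,z\in T$.

On the right only the torsion contributes, and it gives $\frac13\sigma(x,y)\psi(x,y,z)$. By (2.4), $R(x,y)$ multiplies $x$ and $y$ by $\sigma(x,y)$, and it multiplies $z$ by $\frac23\sigma(x,y)$ modulo $x,y$. So the left side is $(1-1-1-\frac23)\,\sigma(x,y)\psi(x,y,z)$. Hence
$$\sigma(x,y)\,\psi(x,y,z)=0\qquad\text{for all }x,y,z\in T.$$

This is a product of two polynomials, so at each point $\sigma=0$ or $\psi=0$. By (2.3), $\nabla\psi=0$ on the set $\{\psi\ne0\}$. The same holds on the interior of its complement, and so everywhere by continuity.

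If $\psi\equiv0$, then $M$ is of class $\mathcal W_4$, hence locally conformally Kähler since $n\ge3$. Otherwise $\psi$ vanishes nowhere and $d|\psi|^2=2\vartheta|\psi|^2$. Then $\nabla^W$ is the Levi-Civita connection of $|\psi|^2g$, and this metric is nearly Kähler. ∎

**The integrability criterion.** Now let $g$ be Kähler, or nearly Kähler with $(n,k)$ exceptional. Then $\vartheta=0$, $\nabla\psi=0$, and $R$ has type $(1,1)$ by (2.4).

Let $E_{ab}$ be the complexified fundamental vector fields on $P$, with $E_{ab}e_c=\delta_{bc}e_a$. Then
$$[E_{ab},E_{ce}]=\delta_{bc}E_{ae}-\delta_{ae}E_{cb},\quad [E_{ab},X_c]=\delta_{bc}X_a,\quad [E_{ab},\bar X_c]=-\delta_{ac}\bar X_b,\tag{2.5}$$
$$[X_a,X_b]=-\psi_{abc}\bar X_c,\quad [\bar X_a,\bar X_b]=-\bar\psi_{abc}X_c,\quad [X_a,\bar X_b]=-R_{a\bar bc\bar e}E_{ec}.\tag{2.6}$$
The $E_{ab}$ act on lower tensor indices as they act on the indices of $X_c$ and $\bar X_c$.

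The connection $\nabla$ differs from the Levi-Civita connection by a multiple of $\psi+\bar\psi$. When $k,m\le2$, this 3-form vanishes on $S\oplus\overline{S^\perp}$. So the two connections define the same almost complex structure along $Z$, and $T^{0,1}Z$ is spanned by the images of $E_{i\alpha},X_i,\bar X_\alpha$. By (2.5) and (2.6), it is integrable exactly when
$$R_{i\bar\alpha j\bar\beta}=0\quad\text{in every unitary frame.}\tag{2.7}$$

**Sufficiency.** Bochner–Kähler metrics satisfy (2.7). The spaces $S^6$ and $S^6\times\mathbb H^2$ are conformally flat, so their Riemannian twistor spaces are complex manifolds. They are also nearly Kähler. So in cases 2 and 3, $Z$ is an almost complex submanifold of a complex manifold, hence integrable.

**Necessity.** By [I, Thm 1.4] and Proposition 2.1, we may assume that $(n,k)$ is exceptional and that $g$ is nearly Kähler with $\psi\neq0$. Since $n\le4$, the form $\psi$ is decomposable. After a constant rescaling, $\psi=\sqrt2\,\omega^1\wedge\omega^2\wedge\omega^3$ in a suitable unitary frame.

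The orthogonal projection $\varpi$ onto $\operatorname{span}(e_1,e_2,e_3)$ is parallel. Put
$$\Psi_{a\bar bc\bar e}=\varpi_{a\bar b}\varpi_{c\bar e}-\varpi_{a\bar e}\varpi_{c\bar b}.$$
The $(2,1)$ part of (2.1) gives
$$R_{a\bar bc\bar e}-R_{c\bar ba\bar e}=-\sum_{f}\psi_{fac}\bar\psi_{fbe}=-2\Psi_{a\bar bc\bar e}.$$
Thus $R+\Psi$ has the symmetries of a Kähler curvature tensor.

By (2.7), $(R+\Psi)_{1\bar n1\bar n}=0$ in every unitary frame. This component vanishes on all tensors $\rho^\sharp$, but not identically on the irreducible Bochner summand. Hence $R=-\rho^\sharp-\Psi$ for some $\rho$.

Since $\psi$ is parallel, $\sum_{c\le3}R_{a\bar bc\bar c}=0$ in the adapted frame. That is,
$$3\rho+\operatorname{tr}(\varpi\rho)\,1+\rho\varpi+\varpi\rho=-2\varpi .$$
Solving block by block gives the unique solution $\rho=\frac14(1-2\varpi)$.

So the torsion and curvature of $\nabla$ are parallel, and their components in an adapted frame depend only on $n$. For connections with parallel torsion and curvature, a linear isomorphism matching these tensors extends to a local affine isomorphism [KN, Ch. VI, Thm 7.4]. Here it preserves $g$ and $J$, because both are parallel. There is therefore only one local model up to scale, and it must be $S^6$ or $S^6\times\mathbb H^2$. ∎

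In all three cases these curvature formulas show that $R_{i\bar\alpha j\bar j}$ is a constant multiple of $R_{i\bar\alpha c\bar c}$. So bundles $V$ as in §1.2 always exist locally: take a suitable rational power of $K$.

## 3. The Dolbeault complex and the fibre Laplacian

Let $\theta^{i\alpha},\xi^i,\eta^\alpha$ be dual to $E_{i\alpha},X_i,\bar X_\alpha$. A $W$-valued $(0,*)$-form on $Z$ is a function $\omega$ on $P$ with values in $U\otimes\Lambda[\theta,\xi,\eta]$ that satisfies
$$E_{ij}\omega=(\xi^j\partial_{\xi^i}-\iota_{i\alpha}\theta^{j\alpha}-h\delta_{ij})\omega,\qquad E_{\alpha\beta}\omega=(\iota_{i\beta}\theta^{i\alpha}-\eta^\alpha\partial_{\eta^\beta})\omega.\tag{3.1}$$
In particular, on sections of $W$ we have $E_{ij}=-(m+h)\delta_{ij}$ and $E_{\alpha\beta}=k\delta_{\alpha\beta}$.

By (2.5) and (2.6), $\bar\partial=\bar\partial_0+\bar\partial_1+\bar\partial_2$, where
$$\bar\partial_0=\theta^{i\alpha}E_{i\alpha},\qquad \bar\partial_2=R_{i\bar\alpha\beta\bar j}\,\xi^i\eta^\alpha\iota_{j\beta},$$
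$$\bar\partial_1=\xi^iX_i+\eta^\alpha\bar X_\alpha+\tfrac12\psi_{ij\alpha}\xi^i\xi^j\partial_{\eta^\alpha}+\tfrac12\bar\psi_{\alpha\beta i}\eta^\alpha\eta^\beta\partial_{\xi^i}.$$
The operator $\bar\partial_j$ changes the *vertical degree*, meaning the degree in $\theta$, by $1-j$.

The operator $\bar\partial_0$ is the fibrewise Dolbeault operator of $\Lambda^\bullet(S^*\oplus T/S)\otimes W$. Its fibrewise adjoint for Haar measure is $\delta=\iota_{i\alpha}E_{\alpha i}$. Put
$$\Box_0=\bar\partial_0\delta+\delta\bar\partial_0,\qquad \Box=\bar\partial\delta+\delta\bar\partial .$$
These operators are unchanged by constant rescalings of $g$, so they are globally defined. From (2.5),
$$\{\delta,\ \xi^iX_i+\eta^\alpha\bar X_\alpha\}=-A-B.\tag{3.2}$$

We now isolate a space of forms on which $\Box_0$ is algebraic. Treat $u_\alpha,v_j$ as independent commuting variables. Let $\mathcal M$ be the space of smooth functions $w$ on $P$, with values in $U\otimes\Lambda[\xi,\eta][[u,v]]$, such that
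$$E_{\alpha i}w=0,\quad E_{ij}w=(\xi^j\partial_{\xi^i}-v_i\partial_{v_j}-h\delta_{ij})w,\quad E_{\alpha\beta}w=(u_\beta\partial_{u_\alpha}-\eta^\alpha\partial_{\eta^\beta})w.\tag{3.3}$$

Write $[w]$ for the result of substituting $u_\alpha=\xi^i\iota_{i\alpha}$ and $v_j=\iota_{j\alpha}\eta^\alpha$ in $w$ and applying it to $\Theta$. Terms of degree greater than $N$ in $(u,v)$ disappear. By (3.3), $[w]$ satisfies (3.1) and $\delta[w]=0$.

Besides the operators of §1.2, we use
$$\kappa_1=\xi^iv_i,\qquad \kappa_2=\eta^\alpha u_\alpha,\qquad \kappa^*=\partial_{v_j}\partial_{\xi^j}+\partial_{u_\alpha}\partial_{\eta^\alpha},\qquad \Gamma_2=\rho_{\alpha\bar j}v_j\partial_{\eta^\alpha}.$$
These and $A,B,\Gamma,Y,Y',\Gamma_1$ all preserve $\mathcal M$. Indeed, they are $U(k)\times U(m)$-invariant contractions, and $X_\alpha,\bar X_j,\rho_{\alpha\bar j}$ commute with every $E_{\beta i}$. Note that
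$$[\kappa_1w]=[\kappa_2w]=\kappa[w],\qquad \kappa^2=0.$$

Suppose $w$ has degree $(r,s,p,q)$ in $(u,v,\xi,\eta)$. Put $\mu=m+h+p$ and $\nu=k+h+q$, and for $\epsilon\in\{0,1\}$ define
$$\Lambda_\epsilon w=\big(r(r-1+\mu+\epsilon)+s(s-1+\nu+\epsilon)\big)w .$$

**Lemma 3.1.** *For such $w\in\mathcal M$,*
$$\Box_0[w]=[\Lambda_0w]-\kappa[\kappa^*w],\qquad \Box_0\,\kappa[w]=\kappa[(\Lambda_1+h+p+q)w].$$

*Proof.* Since $E_{\beta j}w=0$,
$$\Box_0[w]=\iota_{j\beta}\theta^{i\alpha}[E_{\beta j},E_{i\alpha}]\,[w]=(\iota_{i\beta}\theta^{i\alpha}E_{\beta\alpha}-\iota_{j\alpha}\theta^{i\alpha}E_{ij})[w].$$
Because $\theta^{i\alpha}\Theta=0$, multiplication by $\theta^{i\alpha}$ acts inside the brackets as $\eta^\alpha\partial_{v_i}-\xi^i\partial_{u_\alpha}$. This gives four terms, which we evaluate with (3.3):
$$
\begin{aligned}
u_\beta\partial_{u_\alpha}E_{\beta\alpha}&=r(r-1+m)-\kappa\,\partial_{u_\alpha}\partial_{\eta^\alpha},\\
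\iota_{i\beta}\eta^\alpha\partial_{v_i}E_{\beta\alpha}&=sq+\iota_{i\beta}\kappa\,\partial_{v_i}\partial_{u_\beta},\\
-v_j\partial_{v_i}E_{ij}&=s(s-1+k+h)-\kappa\,\partial_{v_i}\partial_{\xi^i},\\
\iota_{j\alpha}\xi^i\partial_{u_\alpha}E_{ij}&=r(p+h)-\iota_{j\alpha}\kappa\,\partial_{v_j}\partial_{u_\alpha}.
\end{aligned}
$$
The mixed terms cancel, and the sum is the first formula.

For the second, apply the first to $\kappa_2w$. We have
$$\Lambda_0\kappa_2w=\kappa_2(\Lambda_1+r+\mu)w,\qquad \kappa^*\kappa_2w=(r+m-q)w-\kappa_2\kappa^*w.$$
Now use $\kappa^2=0$ and $\mu-m+q=h+p+q$. ∎

## 4. Proof of Theorem B

### Fibrewise harmonic forms

Let $\mathcal H=\ker\Box_0$, with projection $\Pi$ and Green operator $G$. Both preserve smoothness, because every fibre carries the same homogeneous elliptic complex.

The canonical bundle of a fibre is $H^{-n}\otimes K^k$. By Serre duality, the harmonic forms of bidegree $(p,q)$ in $(\xi,\eta)$ and vertical degree $N-j$ form the bundle
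$$H^j\big(\mathrm{Gr}_k(T),\ \Lambda^pS\otimes H^h\otimes\Lambda^q(T/S)^*\big)^*\otimes U .$$

Bott's theorem [Bo] computes this cohomology. Put $\varrho=(n,\dots,1)$. If $\lambda(p,q)+\varrho$ has a repeated entry, all cohomology vanishes. Otherwise it is concentrated in the degree equal to the number of inversions. There it equals $\mathbb S_{\lambda'}T^*$, where $\lambda'+\varrho$ is the decreasing rearrangement of $\lambda(p,q)+\varrho$.

- If $h\ge2$, every $\lambda(p,q)$ is non-increasing.
- If $h=1$, it is non-increasing when $pq=0$. Otherwise there is a repeated entry.
- If $h=0$, there is a repeated entry unless $(p,q)$ is $(0,0)$ or $(1,1)$. These give the trivial module, with $j=0$ and $j=1$ respectively.

So the part of $\mathcal H$ of total degree $N+t$ is $\Gamma(C^t)$.

A form $\phi\,\Theta$ of top vertical degree is harmonic exactly when $E_{\alpha i}\phi=0$. Thus the sections of $C^{p,q}$ are the elements $\phi\in\mathcal M$ of degree $(0,0,p,q)$, with harmonic form $[\phi]$. For $h=0$, Lemma 3.1 shows that a section $\phi$ of $C^1$ corresponds to $\kappa[\phi]$.

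### The chain maps

Write $\Box=\Box_0-\mathsf N$. The operator $\mathsf N=-\{\delta,\bar\partial_1+\bar\partial_2\}$ strictly lowers the vertical degree and maps $\ker\delta$ into $\operatorname{im}\delta$. The operator $\Box_0$ is invertible on $\operatorname{im}\delta$ and preserves the vertical degree. Hence $\Box$ is also invertible on $\operatorname{im}\delta$.

Since $\ker\delta=\mathcal H\oplus\operatorname{im}\delta$, each $\phi\in\mathcal H$ has a *unique* lift $\mathcal Q\phi$ with
$$\delta\mathcal Q\phi=0,\quad \Box\mathcal Q\phi=0,\quad \Pi\mathcal Q\phi=\phi,\qquad\text{namely}\quad \mathcal Q\phi=\sum_{j=0}^N(G\mathsf N)^j\phi.\tag{4.1}$$
The image of $\mathcal Q$ is $\mathcal K=\ker\delta\cap\ker\delta\bar\partial$, which is a subcomplex. So $D=\Pi\bar\partial\mathcal Q$ satisfies $\bar\partial\mathcal Q=\mathcal QD$ and $D^2=0$.

Put $\mathsf s=\Box^{-1}\delta$ and $\mathsf e=1-\bar\partial\mathsf s-\mathsf s\bar\partial$. Since $\delta\bar\partial=\Box$ on $\operatorname{im}\delta$, we have $\delta\mathsf e=0$. As $\mathsf e$ is a chain map, it takes values in $\mathcal K$. It is the identity on $\mathcal K$.

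Hence $\mathcal P=\Pi\mathsf e$ is a chain map with $\mathcal{PQ}=1$ and $\mathcal{QP}=\mathsf e$. This proves (a), over $M$ and over every open subset of $M$.

### The operator $D$

We have $\Pi\mathsf s=\Pi\bar\partial_0=0$, and $(\bar\partial_1+\bar\partial_2)\mathsf s\,\omega$ always has vertical degree less than $N$. So $\mathcal P=\Pi$ whenever $h\ge1$ or $t=0$. For $t=0$ this means restricting a class to the fibres, which is Inoue's transform.

**The case $h\ge1$.** The same degree count gives $D=\Pi\bar\partial_1$. So $D$ is $\nabla$ followed by the Pieri projections to $C^{p+1,q}\oplus C^{p,q+1}$. In cases 2 and 3 there is also an algebraic torsion term, which vanishes on $C^0$.

On $C^0$ both projections are onto. Indeed, their Serre duals are the injections induced by $S\subset T$ and $(T/S)^*\subset T^*$. By Pieri's rule their kernels are the Cartan products. So $D\phi=0$ says that $\nabla\phi$ lies in the Cartan products, which is Inoue's equation $(\bar\partial+\bar\partial^*)\phi=0$.

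The symbol of $D$ at a real covector $\zeta\ne0$ is induced on the fibrewise $H^N$ by multiplication with $\zeta(e_i)\xi^i+\zeta(\bar e_\alpha)\eta^\alpha$. This is a holomorphic section of $S^*\oplus T/S$ on the fibre. It vanishes nowhere because $\zeta$ is real. Its Koszul complex twisted by $W$ is therefore exact. All terms have cohomology only in degree $N$, so the induced sequence on $H^N$ is exact. Thus $D$ is elliptic.

**The case $h=0$.** For a section $\phi$ of $C^0$, (3.2) and Lemma 3.1 give
$$\mathcal Q\phi=[\phi+\tfrac1mA\phi+\tfrac1kB\phi]+(\text{terms of vertical degree}\le N-2).$$
Consider the part of $\bar\partial\mathcal Q\phi$ of bidegree $(1,1)$. Modulo $\operatorname{im}\bar\partial_0$ it equals
$$\big(\tfrac1k\delta_{\alpha\beta}X_i\bar X_j+\tfrac1m\delta_{ij}\bar X_\alpha X_\beta-R_{i\bar\alpha\beta\bar j}\big)\phi\ \xi^i\iota_{j\beta}\eta^\alpha\,\Theta .$$
Projecting onto $\kappa\Theta$ and averaging over frames gives the elliptic operator
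$$nD\phi=\big(\tfrac1kX_a\bar X_a+\tfrac1m\bar X_aX_a-n\langle R_{1\bar nn\bar1}\rangle\big)\phi,$$
where $\langle\cdot\rangle$ is the average over unitary frames.

In case 1, $-n\langle R_{1\bar nn\bar1}\rangle=2\operatorname{tr}\rho$, which is $-(n+2)r$ in the notation of [I]. So $nkm\,D$ is Inoue's operator $\mathcal D_0$. This proves ellipticity and (c).

### Local exactness

We use the Andreotti–Grauert theorem [AG]. Suppose a complex manifold of dimension $n+N$ has a smooth exhaustion function whose Levi form has at least $n$ positive eigenvalues everywhere. Then its coherent cohomology vanishes in degrees above $N$.

Let $\varphi=|x|^2\circ\pi$, for local coordinates $x$ centred at $x_0\in M$. Along $\pi^{-1}(x_0)$ we have $d\varphi=0$, and the Hessian of $\varphi$ is positive definite on the horizontal spaces. These are complex subspaces of dimension $n$, so the Levi form is positive on them.

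By compactness of the fibre, this persists over every sufficiently small ball $\{|x|^2<\varepsilon\}$. The exhaustion $-\log(\varepsilon-\varphi)$ then shows that $H^{N+t}(\mathcal O(W))=0$ for $t>0$ on the preimage of the ball. By (a), $C^\bullet$ is exact in positive degrees on that ball. This proves (b). ∎

The higher groups do occur. Take a flat torus with $V$ trivial and $h\ge2$. Fourier series and ellipticity identify $H^{N+t}(Z,\mathcal O(W))$ with a fibre of $C^t$, which is nonzero for every $0\le t\le n$.

## 5. Proof of Theorem C

Now $g$ is Kähler and $R=-\rho^\sharp$. Apart from the harmonic form of $\phi$, every term of (1.1) or (1.2) has too small a vertical degree to have a harmonic part. All terms are killed by $\delta$. By the uniqueness in (4.1), it suffices to show that $\Box$ kills these two expressions.

### 5.1 Commutators

Here
$$\bar\partial_2=-\xi^i\eta^\alpha(\rho_{i\bar j}\iota_{j\alpha}+\rho_{\beta\bar\alpha}\iota_{i\beta}).$$
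We have $E_{\gamma l}\rho_{i\bar j}=\delta_{li}\rho_{\gamma\bar j}$ and $E_{\gamma l}\rho_{\beta\bar\alpha}=-\delta_{\gamma\alpha}\rho_{\beta\bar l}$ for $\gamma>k$. So each of the two terms contributes $-\Gamma$ to $\{\delta,\bar\partial_2\}$. With (3.2) this gives
$$\Box=\Box_0-A-B-2\Gamma.\tag{5.1}$$

The following identities replace the assumption of parallel Ricci curvature:
$$X_\beta\,\rho_{\alpha\bar j}=0,\qquad \bar X_l\,\rho_{\alpha\bar j}=0.\tag{5.2}$$
They follow from the second Bianchi identity. With no summation,
$$-2X_\beta\rho_{\alpha\bar j}=X_\beta R_{j\bar j\alpha\bar j}=X_jR_{\beta\bar j\alpha\bar j}=0,\qquad -2\bar X_l\rho_{\alpha\bar j}=\bar X_lR_{\alpha\bar\alpha\alpha\bar j}=\bar X_\alpha R_{\alpha\bar l\alpha\bar j}=0.$$
Hence $\Gamma$, $\Gamma_1$, $\Gamma_2$ and $\Xi:=\kappa_1\Gamma_1-\kappa_2\Gamma_2$ commute with $A$, $B$ and $\Gamma$ on $\mathcal M$. Also $[Y',\Gamma]=0$.

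On $U$-valued functions, the brackets (2.6) acquire the curvature $F$ of $U$. In particular
$$[X_a,\bar X_b]=\rho_{a\bar b}E_{cc}+\rho_{a\bar c}E_{cb}+\rho_{c\bar b}E_{ac}+F_{a\bar b}\qquad(a\ne b).$$
The condition $\bar\partial^2=0$ on sections of $W$ therefore says
$$F_{ij}=F_{\bar\alpha\bar\beta}=0,\qquad F_{i\bar\alpha}=\big(h(k+1)+m-k\big)\rho_{i\bar\alpha}.$$
This holds in every frame. So the last relation also holds for $F_{\alpha\bar j}$. Moreover $F^{2,0}=0$ if $k\ge2$, and $F^{0,2}=0$ if $m\geq2$.

Let $w\in\mathcal M$ have degree $(r,s,p,q)$. Then $E_{cc}w=(r+p-s-q-kh)w$, and (3.3) gives
$$[X_\alpha,\bar X_j]w=\Big\{(r-s+\mu-\nu)\rho_{\alpha\bar j}+\rho_{\alpha\bar l}(\xi^j\partial_{\xi^l}-v_l\partial_{v_j})+\rho_{\beta\bar j}(u_\beta\partial_{u_\alpha}-\eta^\alpha\partial_{\eta^\beta})\Big\}w.\tag{5.3}$$
Multiplying by $u_\alpha v_j$ yields
$$[A,B]w=\big((2r-2s+\mu-\nu)\Gamma+\Xi\big)w.\tag{5.4}$$

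Write $w\equiv w'$ if $\kappa[w]=\kappa[w']$. This relation is preserved by $A$, $B$ and $\Gamma$, and multiples of $\kappa_1$ or $\kappa_2$ are $\equiv0$.

Now take $s=0$ and apply $u_\alpha\partial_{\xi^j}$ to (5.3). The last term gives a multiple of $\kappa_2$. The others give $\Gamma_1w$ with coefficient $(r+\mu-\nu)+(k-p+1)+r$. Thus
$$[A,Y']w\equiv(2r+m-q+1)\,\Gamma_1w\qquad(s=0).\tag{5.5}$$

Finally,
$$[Y,A]w\equiv0,\qquad [Y',B]w\equiv0.\tag{5.6}$$
Indeed, $[Y,A]=F_{\alpha\beta}u_\beta\partial_{\eta^\alpha}$ vanishes if $k\ge2$, while $\kappa u_\beta=0$ if $k=1$. The second relation is proved in the same way, with $m$ and $v_j$.

### 5.2 A summation lemma

The coefficients $c_r$ of $f_\nu$ satisfy $r(r-1+\nu)c_r=c_{r-1}$, and $f_\nu'=f_{\nu+1}/\nu$.

**Lemma 5.1.** *Let $w\in\mathcal M$ be independent of $v$ and of bidegree $(p,q)$ in $(\xi,\eta)$. Put $\nu=k+h+q$. For $\epsilon\in\{0,1\}$,*
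$$(\Lambda_\epsilon-A-B-2\Gamma)f_{\nu+\epsilon}(\hat B)w=f_{\nu+\epsilon}(\hat B)(\Lambda_\epsilon-A)w-f'_{\nu+\epsilon}(\hat B)\,\Xi w.$$

*Proof.* Passing from $\epsilon=0$ to $\epsilon=1$ raises both $\mu$ and $\nu$ by one, which leaves (5.4) unchanged. So we may take $\epsilon=0$. We may also assume that $w$ has degree $r$ in $u$.

The operator "$u$-degree minus $v$-degree" sends $\hat B^jw$ to $(r\hat B^j-jB\hat B^{j-1})w$. Summing (5.4) over the $t$ factors of $\hat B^t$ therefore gives
$$[A,\hat B^t]w=\big\{t(2r+\mu-\nu)\Gamma\hat B^{t-1}-t(t-1)\Gamma B\hat B^{t-2}+t\hat B^{t-1}\Xi\big\}w.$$

The term $B^{t-l}\Gamma^lw$ has $u$-degree $r+l$ and $v$-degree $t$. Moreover
$$(r+l)(r+l-1+\mu)=r(r-1+\mu)+l(2r+\mu)+l(l-1).$$
Hence
$$\Lambda_0\hat B^tw=\big\{\hat B^t\Lambda_0+t(2r+\mu)\Gamma\hat B^{t-1}+t(t-1)\Gamma^2\hat B^{t-2}+t(t-1+\nu)\hat B^t\big\}w.$$

Combining the two formulas,
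$$(\Lambda_0-A-B-2\Gamma)\hat B^tw=\hat B^t(\Lambda_0-A)w-t\hat B^{t-1}\Xi w+(\hat B+\Gamma)\big(t(t-1+\nu)\hat B^{t-1}-\hat B^t\big)w.$$
Multiply by $c_t$ and sum over $t$. The last term telescopes to zero. ∎

By (5.1), Lemma 3.1 and $\Xi w\equiv0$, such $w$ satisfies
$$\Box\,\kappa[f_{\nu+1}(\hat B)w]=\kappa\big[f_{\nu+1}(\hat B)(\Lambda_1-A+h+p+q)w\big].\tag{5.7}$$
Take $h=p=q=0$ and $w=f_{m+1}(A)\phi$. Then $(\Lambda_1-A)w=0$, so the right side vanishes. This proves (1.2).

### 5.3 Proof of (1.1)

Let $\phi\in\mathcal M$ have degree $(0,0,p,q)$. Abbreviate
$$\mathsf f=f_\nu(\hat B),\quad \mathsf f'=f'_\nu(\hat B),\quad \mathsf g=f_\mu(A),\quad \mathsf g'=f'_\mu(A),\quad \chi=h+p+q-1.$$

**The leading term.** Since $(\Lambda_0-A)\mathsf g\phi=0$, Lemmas 3.1 and 5.1 give
$$\Box[\mathsf f\mathsf g\phi]=-\kappa\big[\mathsf f'(\Gamma_1-\Gamma_2)\mathsf g\phi+\kappa^*\mathsf f\mathsf g\phi\big].$$
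We have $[\kappa^*,\hat B]=Y'+\Gamma_1+\Gamma_2$, $\ [\kappa^*,A]=Y$ and $\kappa^*\phi=0$. By (5.6),
$$\kappa^*\mathsf f\mathsf g\phi\equiv\mathsf f'(Y'+\Gamma_1+\Gamma_2)\mathsf g\phi+\mathsf f\mathsf g'Y\phi.$$

By (5.5),
$$Y'A^r\phi\equiv A^rY'\phi-r(r+m-q)A^{r-1}\Gamma_1\phi.$$
Since $r(r+m-q)=r(r-1+\mu)-\chi r$, it follows that
$$Y'\mathsf g\phi\equiv\mathsf gY'\phi-(\mathsf g-\chi\mathsf g')\Gamma_1\phi.$$
Altogether,
$$\Box[\mathsf f\mathsf g\phi]=-\kappa\big[\mathsf f\mathsf g'Y\phi+\mathsf f'\mathsf gY'\phi+\mathsf f'(\mathsf g+\chi\mathsf g')\Gamma_1\phi\big].\tag{5.8}$$

If $p=q=0$, then $Y\phi=Y'\phi=\Gamma_1\phi=0$, and the proof is complete. Otherwise $h\geq1$, so $\chi\ge1$.

**The correction terms.** We apply (5.7) three times. Each time $w$ has total degree $p+q-1$ in $(\xi,\eta)$, so the constant in (5.7) is $\chi$.

1. Take $w=\mathsf g'Y\phi$, of bidegree $(p,q-1)$. On its part of $u$-degree $r$, $\Lambda_1=r(r+\mu)$. Since $f'_\mu=f_{\mu+1}/\mu$, we get $(\Lambda_1-A)w=0$. Hence
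$$\Box\,\kappa[\mathsf f\mathsf g'Y\phi]=\chi\,\kappa[\mathsf f\mathsf g'Y\phi].$$

2. Take $w=\mathsf gY'\phi$, of bidegree $(p-1,q)$. Now $\Lambda_1=r(r-1+\mu)$, so again $(\Lambda_1-A)w=0$. Since $f'_\nu=f_{\nu+1}/\nu$,
$$\Box\,\kappa[\mathsf f'\mathsf gY'\phi]=\chi\,\kappa[\mathsf f'\mathsf gY'\phi].$$

3. Take $w=\mathsf g'\Gamma_1\phi=\sum_r rc_rA^{r-1}\Gamma_1\phi$, where the $c_r$ are now the coefficients of $f_\mu$. It has bidegree $(p-1,q)$, and its $r$-th term has $u$-degree $r$. So
$$(\Lambda_1-A)w=\sum_{r\ge1}\big(r-(r-1)\big)c_{r-1}A^{r-1}\Gamma_1\phi=\mathsf g\Gamma_1\phi .$$
Therefore
$$\Box\,\kappa[\mathsf f'\mathsf g'\Gamma_1\phi]=\kappa[\mathsf f'(\mathsf g+\chi\mathsf g')\Gamma_1\phi].$$

Add to (5.8) the first two identities divided by $\chi$, and then the third. The right sides cancel, so $\Box$ kills (1.1). ∎
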